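\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dd}{\textnormal{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of the Holevo--Utkin conjecture for zero-sum vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ range over the nonzero vectors in $\real^d$ whose coordinates add up to zero. The Holevo--Utkin conjecture says that the minimum of $\|x\|_p/\|x\|_2$ for $0<p<2$, and the maximum of $\|x\|_q/\|x\|_2$ for $2<q<\infty$, are attained at $(1,-1,0,\dots,0)$ or at $(d-1,-1,\dots,-1)$. Holevo and Utkin settled $d=3$, and Zhang and Arulandu independently settled $d\ge4$. We give a short, self-contained proof. It treats $1<p<2$ and $q>2$ together, and uses only the first-order Lagrange condition and the convexity or concavity of power functions.
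\end{abstract}

\maketitle

\section{Introduction}

For $x\in\real^d$ and $r>0$, write $\|x\|_r:=(\sum_i|x_i|^r)^{1/r}$. This paper concerns the sharp comparison of $\|x\|_r$ with $\|x\|_2$ on the hyperplane
\[
V:=\Bigl\{x\in\real^d:\sum_{i=1}^d x_i=0\Bigr\}.
\]
The question arose in the work of Holevo and Utkin \cite{HU25,HU26} on the accessible information of quantum pyramids. There are two competing candidates for the optimizer,
\[
u:=(1,-1,0,\dots,0)\qquad\text{and}\qquad v:=(d-1,-1,\dots,-1),
\]
whose ratios are
\[
A_r:=\frac{\|u\|_r}{\|u\|_2}=2^{1/r-1/2},
\qquad
B_r:=\frac{\|v\|_r}{\|v\|_2}=\left(\frac{(d-1)^{r/2}+(d-1)^{1-r/2}}{d^{r/2}}\right)^{1/r}.
\]
The prediction of \cite{HU26} is that no other vector does better.

\begin{conjecture}[Holevo--Utkin]\label{conj}
Let $d\ge3$, and let $x$ range over $V\setminus\{0\}$. Then
\begin{enumerate}
\item $\min_x \|x\|_p/\|x\|_2=A_p$ for $0<p\le1$;
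\item $\min_x \|x\|_p/\|x\|_2=\min\{A_p,B_p\}$ for $1<p<2$;
\item $\max_x \|x\|_q/\|x\|_2=\max\{A_q,B_q\}$ for $2<q<\infty$.
\end{enumerate}
\end{conjecture}

Holevo and Utkin \cite{HU26} established the case $d=3$, by trigonometric series for exponents below $4$ and by a monotonicity argument above $4$. For general $d$, they used Lagrange multipliers to reduce the problem to vectors with at most three distinct coordinate values. The conjecture was then settled by Zhang \cite{Z26} and, independently, by Arulandu \cite{A26}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[\cite{Z26,A26}]\label{thm:main}
All three parts of Conjecture~\ref{conj} are true in every dimension $d\ge4$.
\end{theorem}

Both earlier proofs narrow down the possible optimizers and then solve an optimization problem in one variable. Zhang uses two second-variation arguments to reach the family $(a,-b,-c,\dots,-c)$. He then studies the norm ratio as a function of $c/b$, with separate arguments for $1<p<2$, for $2<q<3$ and for $q\ge3$. The middle range relies on an integral representation of fractional powers. Arulandu uses C\^irtoaje's equal variable method (see \cite{C07}), followed by a different parametrization and scalar inequality.

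We also start from the Lagrange equation of \cite{HU26}, but we need neither of these reductions, nor an analysis of the ratio along a family. For an exponent $r>1$, $r\ne2$, we scale an optimizer so that $\|x\|_r^r=\|x\|_2^2$, as in Nehari's normalization \cite{N60} in the calculus of variations. The fact that $x$ is at least as good as $u$ then reads $\|x\|_2^2\le2$, whether $r<2$ or $r>2$. Up to a global sign, this leaves room for only one positive coordinate $a$. The main point is that, for $r\le3$, two different negative coordinates $-b<-c$ would force
\[
\|x\|_2^2\ge a^2+b^2+(a-b)c>2.
\]
We obtain the last inequality by differentiating along the line segment from $(1,1,0)$ to $(a,b,c)$. The range $r\ge3$ is easier: as in \cite[Section~4]{Z26}, a comparison with the exponent $3$ suffices. The proof also recovers the fact, stated in \cite{A26}, that for $d\ge4$ every optimizer is a multiple of a permutation of $u$ or $v$.

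\subsection*{Organization}
The elementary range $0<p\le1$ is recalled in Section~\ref{section:small}, and the rest of Theorem~\ref{thm:main} is proved in Section~\ref{section:main}. Section~\ref{section:three} adds the few lines needed to cover $d=3$ by the same method.

\section{Proof of the main theorem: $0<p\le1$}\label{section:small}

The following is a normalized form of the argument in \cite[Section~2]{Z26}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Scale $x\in V\setminus\{0\}$ so that its positive coordinates add up to $1$. Its negative coordinates then add up to $-1$. Thus $|x_i|\le1$ for all $i$, and
\[
\|x\|_2^2\le\|x\|_1=2\le\|x\|_p^p.
\]
Hence $\|x\|_p/\|x\|_2\ge2^{1/p-1/2}$. Equality holds exactly when every $|x_i|$ is $0$ or $1$, that is, when $x$ is a permutation of $u$.
\end{proof}

\section{Proof of the main theorem: $1<p<2$ and $q>2$}\label{section:main}

Fix $d\ge3$ and an exponent $r>1$, $r\ne2$, which stands for either $p$ or $q$. Parts (2) and (3) of the conjecture both say that the minimum over $V\setminus\{0\}$ of
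\[
N(x):=\left(\frac{\|x\|_r}{\|x\|_2}\right)^{2r/(2-r)}
\]
is attained at $u$ or at $v$. (This is the entropy formulation of \cite{HU26}, since $\log N(x)$ is the R\'enyi entropy of order $r/2$ of the probability vector $(x_i^2/\|x\|_2^2)_i$.)

The function $N$ is scale invariant and $C^1$ away from the origin. By compactness of the unit sphere of $V$, it has a minimizer $x\in V\setminus\{0\}$. Since $r\ne2$, we can scale $x$ so that $\|x\|_r^r=\|x\|_2^2$. Then
\begin{equation}\label{eq:two}
\|x\|_2^2=N(x)\le N(u)=2.
\end{equation}
With this normalization, differentiation gives $\partial_iN(x)=-2r\phi(x_i)$, where $\phi$ is the odd function on $\real$ defined by
\[
\phi(s):=\frac{s^{r-1}-s}{r-2},\qquad s\ge0.
\]
The gradient of $N$ at $x$ is orthogonal to $V$, so there is $\lambda\in\real$ with
\begin{equation}\label{eq:EL}
\phi(x_i)=\lambda,\qquad 1\le i\le d.
\end{equation}
Note that $\phi(0)=\phi(1)=0$ and
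\begin{equation}\label{eq:convex}
\phi''(s)=(r-1)s^{r-3}>0,\qquad s>0.
\end{equation}
Thus $\phi$ is strictly convex on $[0,\infty)$, negative on $(0,1)$ and positive on $(1,\infty)$.

Our first lemma records what a minimizer other than $u$ and $v$ would have to satisfy.

\begin{lemma}\label{lem:structure}
Suppose that the minimizer $x$ is not a multiple of a permutation of $u$ or $v$. Then there are numbers $a,b,c$ such that
\begin{equation}\label{eq:roots}
0<c<b<1<a,\qquad \phi(a)=-\phi(b)=-\phi(c),
\end{equation}
and
\begin{equation}\label{eq:bad}
a^2+b^2+(a-b)c\le2,\qquad a\ge b+(d-2)c.
\end{equation}
If $d=3$, then moreover $a=b+c$.
\end{lemma}

\begin{proof}
As $\phi$ is odd, we can choose the sign of $x$ so that $\lambda\ge0$. By \eqref{eq:EL}, every positive coordinate is then at least $1$. Since $x$ has coordinates of both signs, \eqref{eq:two} shows that exactly one is positive. After a permutation,
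\[
x=(a,-y_1,\dots,-y_{d-1}),\qquad a\ge1,\qquad y_1\ge\dots\ge y_{d-1}\ge0.
\]
If $\lambda=0$, then all coordinates lie in $\{0,\pm1\}$ and $x=u$, which is excluded. So $\lambda>0$, and \eqref{eq:EL} gives $a>1$ and $y_{d-1}>0$.

Put $b:=y_1$ and $c:=y_{d-1}$. We have $b<1$ by \eqref{eq:two}, and $c<b$ because $x$ is not a multiple of $v$. Together with \eqref{eq:EL}, this proves \eqref{eq:roots}. The $d-2$ numbers $y_2,\dots,y_{d-1}$ are at least $c$ and add up to $a-b$. Hence $a-b\ge(d-2)c$, with equality if $d=3$, and
\[
2\ge a^2+b^2+\sum_{j=2}^{d-1}y_j^2\ge a^2+b^2+(a-b)c.\qedhere
\]
\end{proof}

The second lemma shows that \eqref{eq:roots} and \eqref{eq:bad} are incompatible when $d\ge4$.

\begin{lemma}\label{lem:roots}
Let $a,b,c$ satisfy \eqref{eq:roots}.
\begin{enumerate}
\item If $r\le3$, then $a^2+b^2+(a-b)c>2$.
\item If $r\ge3$, then $a<b+2c$.
\end{enumerate}
\end{lemma}

\begin{proof}
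(1) Join $(1,1,0)$ to $(a,b,c)$ by the segment
\[
(a_t,b_t,c_t):=(1-t)(1,1,0)+t(a,b,c),\qquad 0\le t\le1,
\]
along which $b_t>c_t\ge0$. By \eqref{eq:roots} and $\phi(0)=\phi(1)=0$, the two functions
\[
t\mapsto\phi(a_t)+\phi(c_t),
\qquad
t\mapsto\frac{\phi(b_t)-\phi(c_t)}{b_t-c_t}=\int_0^1\phi'\bigl(\theta b_t+(1-\theta)c_t\bigr)\,\dd\theta
\]
vanish at $t=0$ and at $t=1$. The first is strictly convex, because $\phi$ is. The second is concave, because $\phi'$ is concave on $(0,\infty)$ for $r\le3$ by \eqref{eq:convex}. Therefore
\begin{equation}\label{eq:signs}
\phi(a_t)+\phi(c_t)<0\le\phi(b_t)-\phi(c_t),\qquad 0<t<1.
\end{equation}

For $s\ge0$, set
\[
W(s):=s^2-2s\phi(s)=\frac{rs^2-2s^r}{r-2},\qquad\text{so that}\qquad W'(s)=-2r\phi(s),
\]
and consider
\[
E(t):=W(a_t)+W(b_t)+\frac{a-b}{c}\,W(c_t).
\]
Then $E(0)=2$, while \eqref{eq:roots} gives
\[
E(1)=a^2+b^2+(a-b)c-2\phi(a)\bigl(a-b-(a-b)\bigr)=a^2+b^2+(a-b)c.
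\]
Writing $a-b=(a-1)+(1-b)$ and using \eqref{eq:signs}, we find for $0<t<1$ that
\[
\frac{E'(t)}{2r}=(1-b)\bigl(\phi(b_t)-\phi(c_t)\bigr)-(a-1)\bigl(\phi(a_t)+\phi(c_t)\bigr)>0.
\]
So $E(1)>E(0)$, as claimed.

(2) For $r\ge3$, the function $s\mapsto s^{r-2}/(r-2)$ is strictly increasing and convex. Its secant slope
\[
\frac{s^{r-2}-1}{(r-2)(s-1)}=\frac{|\phi(s)|}{s\,|s-1|},\qquad s>0,\quad s\ne1,
\]
is therefore positive and nondecreasing in $s$. Since $|\phi|$ takes the same value at $c<b<a$, it follows that
\[
a(a-1)\le b(1-b)\le c(1-c).
\]
The second inequality says $(b-c)(b+c-1)\ge0$, so $b+c\ge1$. Also, $a-1<a(a-1)\le c(1-c)<c$. Hence $a<1+c\le b+2c$.
\end{proof}

The remaining parts of the theorem follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:main} (2) and (3)]
Let $d\ge4$. By Lemma~\ref{lem:roots}, a triple satisfying \eqref{eq:roots} violates the first inequality of \eqref{eq:bad} if $r\le3$, and the second if $r\ge3$. So, by Lemma~\ref{lem:structure}, every minimizer of $N$ is a multiple of a permutation of $u$ or $v$. Taking $r=p$ gives (2), and taking $r=q$ gives (3).
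\end{proof}

\section{The complementary case $d=3$}\label{section:three}

Finally, we recover the result of Holevo and Utkin from Lemma~\ref{lem:structure}. As in \cite[Section~5]{Z26}, the comparison is now with the exponent $4$.

\begin{proposition}[\cite{HU26}]
Conjecture~\ref{conj} is true for $d=3$.
\end{proposition}

\begin{proof}
Section~\ref{section:small} applies unchanged, so let $r>1$, $r\ne2$. We may also assume $r\ne4$, since for each fixed $x$ the inequality $\|x\|_r\le\max\{A_r,B_r\}\|x\|_2$ passes to the limit $r\to4$. By Lemma~\ref{lem:structure}, it suffices to exclude \eqref{eq:roots} with $a=b+c$.

The function $z\mapsto z^{r/2-1}/(r-2)$ is strictly increasing on $(0,\infty)$, and is either strictly convex or strictly concave. Its secant slope between $1$ and $s^2$ equals $|\phi(s)|/|s^3-s|$, which is thus strictly monotone in $s\in(0,\infty)\setminus\{1\}$. So \eqref{eq:roots} implies that the sequence $a^3-a$, $b-b^3$, $c-c^3$ is strictly monotone. However, if $a=b+c$, then $a^2-ab+b^2=b^2+bc+c^2=:Q$, and
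\[
(a^3-a)-(b-b^3)=(a+b)(Q-1),\qquad (b-b^3)-(c-c^3)=(b-c)(1-Q).
\]
These two differences cannot be both positive or both negative, a contradiction.
\end{proof}

\end{document}
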